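\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\newtheorem*{Example}{Example}
\newtheorem*{MT}{Main Theorem}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Strongly verbally closed groups without Lee words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazhuga found conditions under which an extension of a non-abelian free group
by a group with a non-trivial law is algebraically closed in every group in
which it is verbally closed. His proof depends on Lee's theorem on $C$-test
words. We give a short self-contained proof of the same result. Lee's theorem
is replaced by counting the occurrences of one subword in a product of large
powers.
\end{abstract}

\section{Introduction}

Let $H$ be a subgroup of a group $G$. One calls $H$ \emph{verbally closed} in
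$G$ \cite{MR14} if an equation $w(x_1,\dots,x_n)=h$, with $w$ a
coefficient-free word and $h\in H$, is solvable in $H$ whenever it is solvable
in $G$. If the same is true of all finite systems of equations with
coefficients in $H$, then $H$ is \emph{algebraically closed} in $G$. A group is
\emph{strongly verbally closed} \cite{Mazh18} if the first property implies the
second in each of its overgroups.

Myasnikov and Roman'kov \cite{MR14} showed that the two properties agree for
subgroups of free groups of finite rank. Klyachko and Mazhuga \cite{KM18}
proved that free groups, and many virtually free groups, are strongly verbally
closed. Mazhuga \cite{Mazh18} extended their method and obtained the theorem
below. In it, $I(H)$ is the subgroup generated by the values of a word $I$ in
$H$, and $M^L$ is the normal closure of $M$ in $L$.

\begin{MT}[\cite{Mazh18}]
Suppose that a group $H$ satisfies the following conditions.
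\begin{enumerate}
\item[\rm T1)] There is an exact sequence $1\to F\to H\to A\to1$, where $F$ is
a non-abelian free group and $A$ satisfies a non-trivial law $I$.
\item[\rm T2)] $Q$ is a divisible central subgroup of $H$ with
$Q\cap H'=\{1\}$.
\item[\rm T3)] $H$ is generated by a set $U=U^{-1}$, and to each $u\in U$ one
can assign elements
\[
E_{u,1}(x),\dots,E_{u,n_u}(x)\in
I(\gen{x}_\infty)\cdot I(H)^{\gen{x}_\infty*I(H)}
\]
so that the system $\{E_{u,k}(x)=E_{u,k}(u)\mid k=1,\dots,n_u\}$ has only one
solution in $H/Q$.
\end{enumerate}
Then $H$ is strongly verbally closed.
\end{MT}

The proofs in \cite{MR14,KM18,Mazh18} all use the words of Lee \cite{Lee02}.
The value of such a word determines, up to simultaneous conjugation, any tuple
of elements of a free group that generates a non-cyclic subgroup. This is where
the difficulty of those proofs lies: Lee's theorem is proved by a long
induction with many cases, on top of earlier work of Ivanov \cite{Iv98}. Later,
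Bogopolski \cite{Bog18,Bog19} proved that acylindrically hyperbolic groups
without non-trivial finite normal subgroups are strongly verbally closed. His
test words depend on the tuple being tested, and their construction uses the
geometry of hyperbolically embedded subgroups.

We also let the test word depend on the tuple. In a free group it is then
enough to test a tuple of the form $(a_1,\dots,a_r,1,\dots,1)$, where the $a_i$
are basis letters. One counting lemma handles both the letters and the trivial
entries, in any rank. The rest of the argument is shortened as well. The
reduction of systems to diagonal form in \cite{Mazh18}, and the subsequent
correction of the equations one by one, are replaced by a single homomorphism
$G\to Q$.

We use without proof only the Nielsen--Schreier theorem, the basic facts on
roots and conjugacy in free groups recalled in Section~3, and the fact that a
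homomorphism from a subgroup of an abelian group to a divisible abelian group
extends to the whole group.

Section~2 illustrates the method and recalls how the theorem is applied; nothing
later depends on it. The proof occupies Section~3, and the sources of its
ingredients are listed in Section~4.

\medskip
Our notation is $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. We write $G'$,
$Z(G)$ and $C_G(\cdot)$ for the derived subgroup, the center and centralizers,
and $\gen{x}_\infty$ for the infinite cyclic group on $x$. Elements of a free
group are identified with reduced words, and $|g|$ is the length of $g$.

\section{Examples and Corollaries}

The first non-trivial case already shows the shape of our test words.

\begin{Example}
Let $H$ be free on $a,b$, and put $t(y,z)=y^{72}z^{144}(yz)^{216}$. Given an
equation $v(\underline{x};a,b)=1$, write $v=v(\underline{x};y,z)$ and consider
\[
\bigl(t(y,z)^{36}\,[v,y]^{36}\bigr)^{36}\,[v,z]^{36}=t(a,b)^{1296}.
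\]
If the given equation is solvable in an overgroup of $H$, so is this one. If
this one is solvable in $H$, so is the given one.
\end{Example}

\begin{proof}
For the first assertion take $y=a$, $z=b$. For a solution in $H$, two
applications of Lemma~\ref{three} give $[v,z]=[v,y]=1$ and $t(y,z)=t(a,b)$. The
element $t(a,b)$ is the one constructed in Lemma~\ref{rigid} for $r=2$. So,
after conjugating the solution, we have $y=a$ and $z=b$. Now $v$ commutes with
$a$ and $b$, whence $v=1$.
\end{proof}

In \cite{Mazh18} the theorem is mostly applied through the following criterion.

\begin{Corollary}[\cite{Mazh18}]
Let $H$ satisfy {\rm T1)}, and let {\rm T2)} hold for $Q=Z(H)$. If
$C_H(f_1,\dots,f_m)=Z(H)$ for some $f_1,\dots,f_m\in I(H)$, then $H$ is
strongly verbally closed.
\end{Corollary}

\begin{proof}
Take $U=H$ and $E_{u,k}=[f_k,x]$. Since $Q\cap H'=\{1\}$, the equalities
$[f_k,h]Q=[f_k,u]Q$ give $f_k^h=f_k^u$ for all $k$. Hence $hu^{-1}\in Q$, which
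is T3).
\end{proof}

As shown in \cite{Mazh18}, the criterion covers the fundamental groups of closed
surfaces of negative Euler characteristic. It also covers free products of
finitely many (at least two) non-trivial groups with laws, other than the
infinite dihedral group.

\section{Proof of the Main Theorem}

In Lemmas \ref{count}--\ref{test}, $N$ is a non-abelian free group of any rank,
with a fixed basis. We use the following standard facts (see \cite[Ch.~I]{LS77}).
Every $g\ne1$ is a positive power of a unique element that is not a proper
power. No $g\neq1$ is conjugate to $g^{-1}$. Conjugate cyclically reduced words
are cyclic shifts of each other. Only $1$ commutes with two distinct basis
letters.

Consider the non-trivial elements of $N$ that are not proper powers, up to
conjugacy and inversion, and let $P$ be a set of representatives. Each $g\ne1$
is conjugate to $p^e$ for a unique $p\in P$ and a unique integer $e\neq0$. In
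the free abelian group with basis $P$, put
\[
\lambda(g)=e\cdot p,\qquad \lambda(1)=0 .
\]
Then $\lambda(g^m)=m\lambda(g)$, and $\lambda(g)$ determines the conjugacy class
of $g$.

We choose each $p\in P$ cyclically reduced and lexicographically least among its
cyclic shifts. Then $p$ has no \emph{border}, that is, no non-empty proper
prefix which is also a suffix. Indeed, suppose $p=uv=v'u$ letter by letter, with
$u,v$ non-empty. The shifts $uv'$ and $vu$ differ from $p$, as $p$ is not a
proper power. So $uv<uv'$ and $v'u<vu$, which gives both $v<v'$ and $v'<v$.

\begin{Lemma}\label{count}
If $x_1^n\cdots x_k^n=1$ in $N$ and $n\ge12k$, then
$\lambda(x_1)+\dots+\lambda(x_k)=0$.
\end{Lemma}

\begin{proof}
We may assume that all $x_i\ne1$. Write $\sum_i\lambda(x_i)=\sum_{q\in P}d_q\cdot q$.
Suppose this is not zero, and let $p\in P$ be a longest word with $d_p\ne0$. Let
$c(g)$ be the number of occurrences of $p$ in the reduced word $g$ minus the
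number of occurrences of $p^{-1}$. Clearly $c(g^{-1})=-c(g)$.

As $p$ has no border, distinct occurrences of $p$ never overlap, and the same
holds for $p^{-1}$. So, if there is no cancellation in a product $gh$, at most
one occurrence of each crosses the junction, and $|c(gh)-c(g)-c(h)|\le1$. In
general $g=g_1s$, $h=s^{-1}h_1$ and $gh=g_1h_1$, with no cancellation on the
three right-hand sides. Therefore
\begin{equation}\label{defect}
|c(gh)-c(g)-c(h)|\le3\qquad\text{for all }g,h\in N .
\end{equation}

Write $x_i^n=s_i^{-1}q_i^{ne_i}s_i$, where $\lambda(x_i)=e_i\cdot q_i$. These
$3k$ factors have product $1$, and $c(s_i^{-1})+c(s_i)=0$. Hence \eqref{defect}
gives $\bigl|\sum_i c(q_i^{ne_i})\bigr|<9k$. Collecting the powers of equal words
$q_i$ takes fewer than $k$ further applications of \eqref{defect}, so
\begin{equation}\label{bound}
\Bigl|\sum_{q\in P}c\bigl(q^{nd_q}\bigr)\Bigr|<12k .
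\end{equation}

Let $q\ne p$ and $d_q\ne0$, so that $|q|\le|p|$. A subword of a power of $q$ has
a border if it is longer than $q$, and is a cyclic shift of $q^{\pm1}$ if its
length is $|q|$. In neither case can it be $p^{\pm1}$, so $c(q^{nd_q})=0$. On the
other hand $c(p^{nd_p})=nd_p$, because occurrences of $p$ do not overlap and
$p^{-1}$ is not a cyclic shift of $p$. Thus \eqref{bound} reads $n|d_p|<12k$, a
contradiction.
\end{proof}

The next lemma will test the basis letters, and the one after it the trivial
entries.

\begin{Lemma}\label{rigid}
Let $a_1,\dots,a_r$ be distinct basis letters, $r\ge2$. There is
$t\in N\setminus N'$ such that every endomorphism $\varphi$ of $N$ fixing $t$
agrees on $a_1,\dots,a_r$ with an inner automorphism.
\end{Lemma}

\begin{proof}
List the words $a_i$ and $a_ia_j$ $(i<j)$ as $f_1,\dots,f_k$, and put
\[
t=f_1^{\,n}f_2^{\,2n}\cdots f_k^{\,kn},\qquad n=24k .
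\]
This is a positive word, so $t\notin N'$. If $\varphi(t)=t$, then
$\varphi(t)t^{-1}$ is a trivial product of $2k$ $n$-th powers. By
Lemma~\ref{count},
\[
\sum_{j=1}^k j\,\lambda(\varphi(f_j))=\sum_{j=1}^k j\,\lambda(f_j).
\]
Up to sign, the $\lambda(f_j)$ are $k$ different elements of $P$, while each of
the $k$ terms on the left involves at most one element of $P$. Hence
$j\,\lambda(\varphi(f_j))=\tau(j)\,\lambda(f_{\tau(j)})$ for some permutation
$\tau$. Then $j$ divides $\tau(j)$ for every $j$, which forces
$\tau=\mathrm{id}$. So $\varphi(f_j)$ is conjugate to $f_j$ for all $j$.

It remains to find a common conjugator. The set
$L_i=\{g\in N\mid\varphi(a_i)=ga_ig^{-1}\}$ is a left coset of $\gen{a_i}$. For
$i<j$, choose $g_i\in L_i$ and $g_j\in L_j$ with $g=g_i^{-1}g_j$ as short as
possible. Then $g$ neither begins with $a_i^{\pm1}$ nor ends with $a_j^{\pm1}$,
so the word $a_iga_jg^{-1}$ is cyclically reduced. It is conjugate to
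$\varphi(a_ia_j)$, hence to $a_ia_j$, and therefore $g=1$. Thus any two of the
cosets meet. Take $h\in L_1\cap L_2$. For $i\ge3$ the coset $L_i$ contains some
$ha_1^l$ and some $ha_2^m$. Then $a_1^{-l}a_2^m\in\gen{a_i}$, so $l=m=0$ and
$h\in L_i$.
\end{proof}

\begin{Lemma}\label{three}
If $x^{36}z^{36}=y^{36}$ in $N$, where $z\in N'$ and $y\notin N'$, then $z=1$
and $x=y$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{count}, $\lambda(x)=\lambda(y)-\lambda(z)$. Suppose $z\ne1$. Since
$N/N'$ is torsion-free, $\lambda(z)$ is a non-zero multiple of an element of
$P\cap N'$, while $\lambda(y)$ is a non-zero multiple of an element of
$P\setminus N'$. But $\lambda(x)$ involves at most one element of $P$. So $z=1$,
and $x=y$ by uniqueness of roots.
\end{proof}

Together they give our substitute for Lee words.

\begin{Lemma}\label{test}
Let $\alpha\colon K\to N$ be an epimorphism of groups, and let $S\subseteq K$ be
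finite. There is $W\in K$ with the following property: if a homomorphism
$\beta\colon K\to N$ satisfies $\beta(W)=\alpha(W)$, then for some $g\in N$ we
have $\beta(s)^g=\alpha(s)$ for all $s\in S$.
\end{Lemma}

\begin{proof}
Choose distinct basis letters $a_1,\dots,a_r$, $r\ge2$, with
$\alpha(S)\subseteq\gen{a_1,\dots,a_r}$, and take $t$ from Lemma~\ref{rigid}. As
$N$ is free, there is a homomorphism $\sigma\colon N\to K$ with
$\alpha\sigma=\mathrm{id}$. Let $z_1,\dots,z_m$ be the commutators
\[
[\,s^{-1}\sigma\alpha(s),\ \sigma(a_i)\,],\qquad s\in S,\quad i=1,2,
\]
and put
\[
W_0=\sigma(t),\qquad W_j=W_{j-1}^{36}z_j^{36},\qquad W=W_m .
\]
We have $\alpha(z_j)=1$, so $\alpha(W_j)=t^{36^j}\notin N'$ for all $j$.

If $\beta(W_j)=\alpha(W_j)$ with $j\ge1$, then
$\beta(W_{j-1})^{36}\beta(z_j)^{36}=\alpha(W_{j-1})^{36}$, and Lemma~\ref{three}
gives $\beta(z_j)=1$ and $\beta(W_{j-1})=\alpha(W_{j-1})$. Descending from
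$j=m$, we find that $\beta$ kills every $z_j$ and that $\beta\sigma(t)=t$.

By Lemma~\ref{rigid}, after composing $\beta$ with an inner automorphism of $N$
we may assume that $\beta\sigma$ fixes $a_1,\dots,a_r$, and hence each element
of $\alpha(S)$. The equalities $\beta(z_j)=1$ still hold. They now say that
$\beta(s)^{-1}\alpha(s)$ commutes with $a_1$ and $a_2$ for each $s\in S$. Hence
$\beta(s)=\alpha(s)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $H$ be verbally closed in $G$. Let $X$ be the free group with basis
$\{\bar g\mid g\in G\}$, define $\alpha\colon X\to G$ by $\bar g\mapsto g$, and
put $Y=\alpha^{-1}(H)$. Call a subset of $Y$ \emph{realizable} if some
homomorphism $X\to H$ agrees with $\alpha$ on it.

Every single element $w\in Y$ is realizable: the equation $w=\alpha(w)$, whose
unknowns are the letters of $w$, is solvable in $G$ and hence in $H$. It
suffices to prove that every finite subset of $Y$ is realizable. Indeed, let a
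finite system $v_i(x_1,\dots,x_n;h_1,\dots,h_l)=1$ with coefficients $h_j\in H$
have a solution $(g_1,\dots,g_n)$ in $G$. If $\beta$ realizes the set consisting
of all $\bar h_j$ and all
$v_i(\bar g_1,\dots,\bar g_n;\bar h_1,\dots,\bar h_l)$, then
$(\beta(\bar g_1),\dots,\beta(\bar g_n))$ is a solution in $H$.

\medskip\noindent
\emph{Step 1. Finite subsets of $K=I(Y)$ are realizable.}

By T1), the group $N=I(H)$ lies in $F$, so it is free. It is non-abelian, since
otherwise $F$ would satisfy the non-trivial law
$[I(\underline{x}),I(\underline{y})]$, where $\underline{x}$ and $\underline{y}$
are disjoint tuples of variables. We have $\alpha(K)=N$, and every homomorphism
$X\to H$ maps $K$ into $N$. Given a finite $S\subseteq K$, take $W\in K$ from
Lemma~\ref{test} and a homomorphism $\beta\colon X\to H$ realizing $W$. By the
lemma, $\beta$ followed by conjugation by an element of $N$ realizes $S$.

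\medskip\noindent
\emph{Step 2. For each finite $S\subseteq Y$ there is a homomorphism
$\beta\colon X\to H$ such that $\beta(w)Q=\alpha(w)Q$ for all $w\in S$.}

For a fixed $\beta$, the elements $w\in Y$ with this property form a subgroup.
Since $\alpha^{-1}(U)$ generates $Y$, we may assume that $\alpha(S)\subseteq U$.

Let $w\in S$ and $u=\alpha(w)$. Write each $E_{u,k}$ as a word
$E_{u,k}(x;b_1,\dots,b_l)$ in $x$ and coefficients $b_j\in N$. By T3), erasing
the coefficients leaves an element of $I(\gen{x}_\infty)$. Choose
$\tilde b_j\in K$ with $\alpha(\tilde b_j)=b_j$. The elements
\[
e_k=E_{u,k}(w;\tilde b_1,\dots,\tilde b_l)
\]
lie in $K$, because $K$ is normal in $Y$ and contains $I(\gen{w})$ and the
$\tilde b_j$. By Step~1, one homomorphism $\beta$ realizes all the $e_k$ and
$\tilde b_j$ arising from all $w\in S$. For it,
\[
E_{u,k}(\beta(w);b_1,\dots,b_l)=\beta(e_k)=\alpha(e_k)=E_{u,k}(u;b_1,\dots,b_l).
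\]
So both $\beta(w)$ and $u$ solve the system in T3), and $\beta(w)Q=uQ$.

\medskip\noindent
\emph{Step 3. Finite subsets of $Y$ are realizable.}

An element of $H\cap G'$ equals $\alpha(w)$ for some $w\in X'$. Realizing $w$,
we see that this element lies in $H'$. By T2), therefore, $Q\cap G'=\{1\}$, so
$Q$ embeds in $G/G'$. As $Q$ is divisible, its identity map extends to a
homomorphism $\pi\colon G\to Q$.

Given a finite $S\subseteq Y$, take $\beta$ from Step~2 and put
\[
\gamma(w)=\beta(w)\,\pi\bigl(\beta(w)^{-1}\alpha(w)\bigr),\qquad w\in X .
\]
The second factor equals $\pi\beta(w)^{-1}\pi\alpha(w)$, so it is a homomorphism
from $X$ to the central subgroup $Q$ of $H$. Hence $\gamma\colon X\to H$ is a
homomorphism. For $w\in S$ the element $\beta(w)^{-1}\alpha(w)$ lies in $Q$ and
is fixed by $\pi$, whence $\gamma(w)=\alpha(w)$.
\end{proof}

\section{Acknowledgments}

The Main Theorem and the Corollary are Mazhuga's. The plan of Steps 1--3 (solve
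inside the verbal subgroup by a test word, apply T3), then correct by $Q$)
follows \cite{KM18,Mazh18}. For more on divisible abelian groups as retracts,
see \cite{Den23}.

Lemma~\ref{count} and its proof are a version of Tao's argument \cite{Tao16}
that counting functions of lexicographically least words detect non-zero chains
in a free group. Such functions go back to Rhemtulla \cite{Rh68} and Brooks
\cite{Br81}. The case of words without borders was studied by Faiziev
\cite{Fa95} and Grigorchuk \cite{Gr95}.

The closest predecessor of Lemma~\ref{rigid} is Bogopolski's use \cite{Bog18} of
the equation $x^ny^m=a^nb^m$ to build test words for a given tuple. The last
paragraph of the proof of that lemma is a standard argument on pointwise inner
maps; compare \cite{Gro74,BV09}. Lemma~\ref{three} also follows from the theorem
of Lyndon and Sch\"utzenberger \cite{LSch62}.

The statement of Lemma~\ref{test} can be deduced from Lee's theorem. It is weaker
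than that theorem, since $W$ depends on $\alpha$, and we do not reprove Lee's
result. What this note adds is the short proof of Lemma~\ref{test} through
Lemmas \ref{rigid} and \ref{three}, and the shorter deduction of the Main Theorem
from it.

\end{document}
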